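\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\IP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\rise[2]{\langle #1\rangle_{#2}}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ceil[1]{\lceil #1\rceil}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Descendants in a preferential attachment graph]
{A short proof of the limit law for the number of descendants
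in a preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the preferential attachment graph with outdegree $m\ge2$ in which a
vertex attracts edges in proportion to its degree plus $\rho>-m$. Janson and
Lo proved that the number of descendants of vertex $n$, divided by a suitable
power of $n$, converges in distribution to a constant times a power of a
$\mathrm{Gamma}(m/(m-1),1)$ variable.

We give a short and elementary proof, for all $m$ and $\rho$ at once. After an
explicit change of variable, the exploration of the descendants obeys the
moment recursion of a Yule process, up to a summable error, from beginning to
end. This one estimate gives the limit law and the convergence of all moments,
and it remains true when self-loops are allowed.
\end{abstract}

\maketitle

\section{Introduction}

In a preferential attachment graph, new vertices tend to link to old vertices
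that already have many neighbours. The mechanism was put forward in \cite{BA}
to account for heavy-tailed degrees in real networks, and its rigorous study
began with \cite{BRST}; see \cite{vdH} for the many variants. We work with the
sequential version of \cite{BBCS}, with each edge pointing to its older
endpoint.

\begin{definition}[Preferential attachment graph]\label{Dpa}
Let $m\ge2$ be an integer and let $\rho>-m$. The \emph{weight} of a vertex is
its current degree plus $\rho$. The graph $G_2$ has vertices $1$ and $2$, and
$m$ edges from $2$ to $1$. For $n\ge3$, we obtain $G_n$ by adding to $G_{n-1}$
a vertex $n$ and then $m$ edges from $n$, one at a time. Each edge picks its
endpoint in $[n-1]:=\{1,\dots,n-1\}$ with probability proportional to weight,
and the weights are updated after every edge.
\end{definition}

The \emph{descendants} of $n$ are $n$ itself and the endpoints of the directed
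paths from $n$. Let $X=X^{(n)}$ be their number. For uniform attachment, the
limit law of $X$ was found by Janson \cite{Janson}, following a problem of
Knuth. Janson and Lo \cite{JL} then found it for the graph in
Definition~\ref{Dpa}. More recently, Burghart \cite{Burghart} rederived the
asymptotics of $\E X$ for uniform attachment by following the ancestors of
each vertex forwards in time. For preferential attachment, the only earlier
proof that we know is the one in \cite{JL}.

That proof explores the vertices in decreasing order and treats three ranges
separately. The first is coupled to a Yule process, and the second is
controlled by martingale estimates. In the third, the rescaled process is
shown to be tight, and its subsequential limits are identified through a
Skorohod coupling and a differential equation. Here we replace all three parts
by a Taylor expansion of a single step of the exploration.

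\subsection{Main results}
Define
\begin{equation}\label{const}
 a:=m+\rho,\qquad \theta:=2m+\rho,\qquad
 \nu:=\frac{(m-1)a}{m(a+1)},\qquad s:=\frac m{m-1},
\end{equation}
and
\begin{equation}\label{const2}
 c:=\frac{(a+1)(m-1)}{\theta},\qquad
 \Lambda:=\frac{\Gamma(\nu)\,\Gamma\bigl(1+\frac{a}{m(a+1)}\bigr)}
 {\Gamma\bigl(\frac a{a+1}\bigr)}.
\end{equation}
We prove the following two results, which are
\cite[Theorems 1.1 and 1.2]{JL}.

\begin{theorem}\label{Tmain}
Let $m\ge2$ and $\rho>-m$. As $n\to\infty$,
\begin{equation}\label{tmain}
 n^{-\nu}X\dto \Lambda\,(c\,\xi)^{1-\nu},
\end{equation}
where $\xi$ has the $\mathrm{Gamma}(s,1)$ distribution.
\end{theorem}

\begin{theorem}\label{Tmom}
For every $p>0$, as $n\to\infty$,
\begin{equation}\label{tmom}
 n^{-p\nu}\E X^p\to
 \bigl(\Lambda c^{1-\nu}\bigr)^p\,\frac{\Gamma(s+p(1-\nu))}{\Gamma(s)}.
\end{equation}
\end{theorem}

Theorem~\ref{Tmain} is proved in Sections \ref{Surn}--\ref{Sdesc}, and
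Theorem~\ref{Tmom} in Section~\ref{Smom}. Section~\ref{Sloop} extends both to
graphs with self-loops. No result of the papers cited above is assumed.

\begin{remark}
Several ingredients are borrowed. The urns in Section~\ref{Surn} are those of
\cite{BBCS}. The recursion \eqref{rec}, and the replacement of $X$ by a sum of
conditional probabilities, come from \cite{Janson,JL}. The function $g$ in
\eqref{g} is suggested by the solution of the limiting differential equation
in \cite[Appendix A]{JL}. Rising factorials are a classical tool for urns and
Yule processes; see \cite{Mori} for their use in preferential attachment. What
we add is to apply $g$ to the discrete process, before any limit is taken, and
to show that the result satisfies \eqref{onestep} uniformly in time and state.
\end{remark}

\subsection{Notation}
We write $\rise ur:=u(u+1)\cdots(u+r-1)$, with $\rise u0:=1$. The
$\mathrm{Gamma}(s,1)$ distribution has density $u^{s-1}e^{-u}/\Gamma(s)$ on
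$(0,\infty)$; its moments are $\rise sr$, and they determine it. The $L^r$ norm
is $\norm{\cdot}_r$.

The letter $C$, and the constants implicit in $O(\cdot)$, denote deterministic
numbers that depend only on the parameters of the model and on the order $r$
of the moment under consideration. We write $u\asymp v$ if $u=O(v)$ and
$v=O(u)$. Dependence on $n$ is usually suppressed. We also use
\begin{equation}\label{kappa}
 \kappa:=\frac{(m-1)a}{\theta},\qquad
 \alpha:=1+\kappa=\frac{m(a+1)}\theta,
\end{equation}
so that $\nu=\kappa/\alpha$ and $1-\nu=1/\alpha$.

\section{P\'olya urn representation}\label{Surn}

Let $k\ge2$. In $G_k$, vertex $k$ has weight $a$, and the total weight is
\begin{equation}
 T_k:=\theta k-2m .
\end{equation}
Note that $T_k\ge2a$ and $T_k\asymp k$.

Take independent P\'olya urns numbered $2,\dots,n-1$. Urn $k$ starts with
white mass $a$ and black mass $T_k-a$. A draw picks a colour with probability
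proportional to its mass, and adds $1$ to that mass. A given sequence of $i$
white and $j$ black draws thus has probability
\begin{equation}\label{exch}
 \rise ai\,\rise{T_k-a}j\big/\rise{T_k}{i+j}.
\end{equation}
In particular, the draws from each urn are exchangeable.

Now place the edges in the order of Definition~\ref{Dpa}, by the following
rule. An edge from $v$ visits $v-1,v-2,\dots$ in turn. On visiting $k\ge2$, it
makes the next draw from urn $k$; it ends at $k$ if the draw is white, and
moves on otherwise. An edge that reaches vertex $1$ ends there.

\begin{lemma}\label{Lurn}
The graph so constructed has the law of $G_n$.
\end{lemma}

\begin{proof}
Let $w$ denote the current weight of a vertex or a set of vertices. Once the
edges from $k$ have been placed, urn $k$ always has white mass $w(k)$ and black
mass $w([k-1])$. Indeed, this holds initially, and a later edge increases
$w(k)$ or $w([k-1])$ exactly when it draws white or black, respectively, from
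urn $k$. Hence, given the past, an edge from $v\ge3$ ends at $j$ with
probability
\[
 \frac{w(j)}{w([j])}\prod_{k=j+1}^{v-1}\frac{w([k-1])}{w([k])}
 =\frac{w(j)}{w([v-1])}. \qedhere
\]
\end{proof}

\section{Basic analysis}\label{Sbasic}

\subsection{The stochastic recursion}
Call an edge \emph{red} if it starts at a descendant of $n$. For
$1\le k\le n-1$, let $Y_k$ count the red edges from $\{k+1,\dots,n\}$ to $[k]$,
and let $Z_k$ count those among them that end at $k$. Then
$J_k:=\mathbf 1[Z_k\ge1]$ indicates that $k$ is a descendant, so
$X=1+\sum_{k=1}^{n-1}J_k$. Moreover,
\begin{equation}\label{rec}
 Y_{n-1}=m,\qquad Y_{k-1}=Y_k-Z_k+mJ_k\quad(2\le k\le n-1),
\end{equation}
and in particular $Y_k\ge1$.

Let $\cF_k$ be generated by the draws from urns $k+1,\dots,n-1$, and write
$\E_k$ for conditional expectation given $\cF_k$. These urns determine the
descendants larger than $k$, the ordered list of edges that visit $k$, and
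which of those edges are red. Put
\begin{equation}
 \pi_k:=\E_kJ_k\quad(k\ge1),\qquad x_k:=Y_k/T_k\quad(k\ge2).
\end{equation}

\begin{lemma}\label{LZ}
For $2\le k\le n-1$,
\begin{gather}
 \E_kZ_k=ax_k,\qquad \E_k[Z_k(Z_k-1)]\le a(a+1)x_k^2,\label{Zmom}\\
 \pi_k=1-(1+x_k)^{-a}+O(x_k/k).\label{pi}
\end{gather}
\end{lemma}

\begin{proof}
The variable $Z_k$ counts the white draws from urn $k$ at $Y_k$ positions,
which are $\cF_k$-measurable. The urn is independent of $\cF_k$, so by
exchangeability we may take these to be the first $Y_k$ positions. Then
\eqref{exch} gives \eqref{Zmom}. Since $a/T_k\le\frac12$, it also gives
\begin{align*}
 \log(1-\pi_k)&=\sum_{j=0}^{Y_k-1}\log\Bigl(1-\frac a{T_k+j}\Bigr)
 =\sum_{j=0}^{Y_k-1}\Bigl(-a\log\frac{T_k+j+1}{T_k+j}+O(k^{-2})\Bigr)\\
 &=-a\log(1+x_k)+O(x_k/k).
\end{align*}
This implies \eqref{pi}, because $\exp$ is $1$-Lipschitz on $(-\infty,0]$.
\end{proof}

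\subsection{A change of variable}
Define, for $x\ge0$ and $2\le k\le n-1$,
\begin{equation}\label{g}
 g(x):=\frac{(1+x)^{a+1}-1}{(a+1)(m-1)},\qquad F_k:=T_k\,g(x_k).
\end{equation}
Thus $g'(x)=(1+x)^a/(m-1)$ and $F_k\ge Y_k/(m-1)\ge1/(m-1)$. The reason for
this choice of $g$ is the identity
\begin{equation}\label{ident}
 g'(x)\bigl(x+1-(1+x)^{-a}\bigr)=(a+1)g(x),
\end{equation}
which makes the drift of $F_k$ linear. The next lemma says that, as far as
moments are concerned, $F_{k-1}-F_k$ acts like a $\{0,1\}$-valued increment
with mean $\kappa F_k/k$.

\begin{lemma}\label{Lstep}
For $3\le k\le n-1$, the increment $\Delta:=F_{k-1}-F_k$ satisfies
\begin{align}
 |\Delta|&\le CF_k,\label{D0}\\
 \E_k\Delta&=\bigl(\kappa/k+O(k^{-2})\bigr)F_k,\label{D1}\\
 \E_k|\Delta(\Delta-1)|&\le CF_k^2/k^2.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $k$ from $x_k,Y_k,Z_k,J_k$, and set $h:=x(1+x)^{a-1}$ and
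$V:=x+Z$. By considering $x\to0$ and $x\to\infty$, we see that
\begin{equation}\label{size}
 F_k/k\asymp g(x)\asymp x(1+x)^a=(1+x)h,\qquad g'(x)-g'(0)\asymp h.
\end{equation}
Further, $Z\le Y=T_kx$ and \eqref{Zmom} give
\begin{equation}\label{V}
 V\le Ckx,\qquad \E_k[V+V^2]\le Cx(1+x).
\end{equation}

Since $T_k=T_{k-1}+\theta$, the recursion \eqref{rec} reads
\[
 x_{k-1}=x+\eta/T_{k-1},\qquad\text{where }\eta:=\theta x+mJ-Z=O(V).
\]
Hence $0\le x_{k-1}\le Cx$ by \eqref{V}, so $g(x_{k-1})\le Cg(x)$, which proves
\eqref{D0}. Next, we have $(1+u)^{a+1}=1+(a+1)u+O(u^2)$ for $-1\le u\le C$.
Taking $u=(x_{k-1}-x)/(1+x)$, we obtain
\begin{equation}\label{taylor}
 \Delta=T_{k-1}\bigl(g(x_{k-1})-g(x)\bigr)-\theta g(x)
 =g'(x)\eta-\theta g(x)+O\bigl((1+x)^{a-1}V^2/k\bigr).
\end{equation}

By Lemma~\ref{LZ} and $\theta-a=m$,
\[
 \E_k\eta=m(x+\pi_k)=m\bigl(x+1-(1+x)^{-a}\bigr)+O(x/k).
\]
We take expectations in \eqref{taylor}, using \eqref{ident} for the main term
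and \eqref{size}--\eqref{V} for the errors, and find
\[
 \E_k\Delta=\bigl(m(a+1)-\theta+O(1/k)\bigr)g(x)
 =\bigl(\kappa\theta+O(1/k)\bigr)F_k/T_k .
\]
This is \eqref{D1}.

For \eqref{D2}, let $K:=g'(0)(mJ-Z)=(mJ-Z)/(m-1)$. Then $K=O(Z)$, and $K=Z$
when $Z\in\{0,1\}$; hence $|K(K-1)|\le CZ(Z-1)$. By \eqref{taylor} and
$V\le Ckx$,
\[
 \Delta-K=\theta\bigl(xg'(x)-g(x)\bigr)+\bigl(g'(x)-g'(0)\bigr)(mJ-Z)+O(hV).
\]
Convexity gives $0\le xg'(x)-g(x)\le x(g'(x)-g'(0))$, so $\Delta=K+O(hV)$ by
\eqref{size}. Therefore
\[
 |\Delta(\Delta-1)|\le C\bigl(Z(Z-1)+hV(1+V)+h^2V^2\bigr).
\]
By \eqref{Zmom} and \eqref{V}, the conditional mean of the right-hand side is
at most
\[
 C\bigl(x^2+x(1+x)h+x(1+x)h^2\bigr).
\]
Both $x$ and $(1+x)h$ are $O(F_k/k)$ by \eqref{size}, and \eqref{D2} follows.
\end{proof}

\subsection{The Gamma limit}
Let $W_k:=(k/n)^\kappa F_k$.

\begin{lemma}\label{LW}
For every integer $r\ge1$ and $2\le k\le\ell\le n-1$,
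\begin{align}
 \E W_k^r&=\rise sr+O\bigl(k^{-1}+(k/n)^\kappa\bigr),\label{Wmom}\\
 \E(W_k-W_\ell)^2&=O\bigl(k^{-1}+(\ell/n)^\kappa\bigr).\label{Wflat}
\end{align}
\end{lemma}

\begin{proof}
Let $f(u):=\rise ur$, and suppose first that $k\ge3$. Linear interpolation at
$F_k$ and $F_k+1$ gives
\[
 f(F_k+\Delta)=f(F_k)+\Delta\bigl(f(F_k+1)-f(F_k)\bigr)
 +\tfrac12f''(\zeta)\Delta(\Delta-1)
\]
for some $\zeta$ in the convex hull of $F_k$, $F_k+1$ and $F_{k-1}$. By
\eqref{D0} and $F_k\ge1/(m-1)$, we have $0\le\zeta\le CF_k$ and
$f''(\zeta)=O(f(F_k)/F_k^2)$. Also, $f(F_k+1)-f(F_k)=rf(F_k)/F_k$. Thus
\eqref{D1} and \eqref{D2} yield
\begin{equation}\label{onestep}
 \E_k\rise{F_{k-1}}r=\Bigl(1+\frac{r\kappa}k+O(k^{-2})\Bigr)\rise{F_k}r .
\end{equation}
Iterating, we obtain for all $2\le k\le\ell\le n-1$
\begin{equation}\label{iter}
 \E_\ell\rise{F_k}r=(\ell/k)^{r\kappa}\bigl(1+O(1/k)\bigr)\rise{F_\ell}r .
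\end{equation}
(For $k$ above some constant, the lower bounds on the factors in
\eqref{onestep} are positive and may be multiplied. For smaller $k$,
\eqref{iter} asserts only an upper bound.)

Take $\ell=n-1$ and note that $F_{n-1}=T_{n-1}g(m/T_{n-1})=s+O(1/n)$. This
gives
\[
 \E\rise{F_k}r=(n/k)^{r\kappa}\bigl(\rise sr+O(1/k)\bigr).
\]
Since $0\le\rise ur-u^r\le C\rise u{r-1}$ for $u\ge0$, we get \eqref{Wmom}.

Finally, \eqref{iter} with $r=1$ says that $\E_\ell W_k=(1+O(1/k))W_\ell$.
Hence
\[
 \E(W_k-W_\ell)^2=\E W_k^2-\bigl(1+O(1/k)\bigr)\E W_\ell^2,
\]
and \eqref{Wflat} follows from \eqref{Wmom} with $r=2$.
\end{proof}

\section{The number of descendants}\label{Sdesc}

Let $N:=n^\nu$. Since $\nu\alpha=\kappa$, we have
\begin{equation}\label{scale}
 F_k/k=(N/k)^\alpha W_k .
\end{equation}
Set $\pi_k:=0$ for $k\ge n$, and $P:=\sum_{k\ge1}\pi_k$. For $2\le k\le n-1$,
\eqref{Zmom} and \eqref{size} give $\pi_k\le Cx_k\le CF_k/k$, while
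$\norm{W_k}_r\le C$ by \eqref{Wmom}. As $\pi_k\le1$ and $\alpha>1$, it follows
that for all integers $k,r\ge1$,
\begin{equation}\label{Pbound}
 \norm{\pi_k}_r\le C\min\{1,(N/k)^\alpha\},\qquad \norm P_r\le CN .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The variables $J_k-\pi_k$ are martingale differences as $k$ decreases, so
\begin{equation}\label{XP}
 \E(X-1-P)^2=\sum_{k=1}^{n-1}\E[\pi_k(1-\pi_k)]\le\E P\le CN .
\end{equation}
It is therefore enough to find the limit of
$P/N=\int_0^\infty\pi_{\ceil{tN}}\dd t$.

Let $\Xi:=W_{\ceil N}$. By \eqref{Wmom} and the method of moments,
$\Xi\dto\xi$. Put $b:=a/(a+1)$ and $q(u):=1-(1+u)^{-b}$; this function is
$1$-Lipschitz on $[0,\infty)$, with $q(0)=0$. By \eqref{g}, we have
$(1+x_k)^{a+1}=1+c\,\theta F_k/T_k$, so \eqref{pi} becomes
\begin{equation}\label{piq}
 \pi_k=q(c\,\theta F_k/T_k)+O(x_k/k)=q(cF_k/k)+O(F_k/k^2).
\end{equation}
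Fix $t>0$ and let $k=\ceil{tN}$. Then $k\to\infty$ and $k/n\to0$, so
\eqref{scale} and Lemma~\ref{LW} show that $F_k/k-\Xi t^{-\alpha}\to0$ and
$F_k/k^2\to0$ in $L^1$. Hence, by \eqref{piq},
\[
 \E\bigl|\pi_{\ceil{tN}}-q(c\,\Xi t^{-\alpha})\bigr|\to0 .
\]
By \eqref{Pbound} and $\E\Xi\le C$, the left-hand side is at most
$C\min\{1,t^{-\alpha}\}$, which is integrable on $(0,\infty)$. Dominated
convergence now gives
\begin{equation}\label{PL1}
 \E\Bigl|\frac PN-\int_0^\infty q(c\,\Xi t^{-\alpha})\dd t\Bigr|\to0 .
\end{equation}
For $y\ge0$, Fubini's theorem and the beta integral yield
\begin{align*}
 \int_0^\infty q(yt^{-\alpha})\dd t
 &=\int_0^\infty q'(u)\,(y/u)^{1/\alpha}\dd u
 =y^{1-\nu}\int_0^\infty\frac{b\,u^{\nu-1}}{(1+u)^{b+1}}\dd u\\
 &=\frac{\Gamma(\nu)\Gamma(1+b-\nu)}{\Gamma(b)}\,y^{1-\nu}
 =\Lambda y^{1-\nu},
\end{align*}
because $b-\nu=a/(m(a+1))$. Thus \eqref{XP} and \eqref{PL1} show that
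$X/N-\Lambda(c\,\Xi)^{1-\nu}\to0$ in $L^1$. Since $\Xi\dto\xi$, this proves
\eqref{tmain}.
\end{proof}

\section{Moment convergence}\label{Smom}

All moments of $P/N$ are bounded by \eqref{Pbound}. We transfer these bounds
to $X/N$ by the classical comparison of an increasing process with its
compensator.

\begin{proof}[Proof of Theorem~\ref{Tmom}]
Let $r\ge1$ be an integer and put $X_k:=1+\sum_{j=k+1}^{n-1}J_j$. For
$1\le k\le n-1$, the variable $X_k$ is $\cF_k$-measurable, $1\le X_k\le X_0=X$,
and $X_{k-1}^r-X_k^r\le2^rX_k^{r-1}J_k$. Summing over $k$ and using H\"older's
inequality, we get
\[
 \E X^r\le1+2^r\sum_{k=1}^{n-1}\E[X_k^{r-1}\pi_k]
 \le1+2^r\E[X^{r-1}P]\le1+2^r\norm X_r^{r-1}\norm P_r .
\]
Since $1\le\norm X_r\le n$, we may divide by $\norm X_r^{r-1}$ to obtain
$\norm X_r\le1+2^r\norm P_r\le CN$. Hence every positive power of $X/N$ is
uniformly integrable. Now \eqref{tmom} follows from Theorem~\ref{Tmain} and
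$\E\xi^u=\Gamma(s+u)/\Gamma(s)$.
\end{proof}

\section{The model with self-loops}\label{Sloop}

We now modify Definition~\ref{Dpa}. Start with vertex $1$ carrying $m$ loops,
each of which counts twice in its degree. Suppose that vertex $k\ge2$ has
placed $i<m$ edges, of which $j$ are loops. Its next edge chooses among the
vertices of $[k-1]$, with their usual weights, and $k$ itself, with a weight
$\lambda(i,j)\ge0$. Here $\lambda$ is any fixed function. The model in
\cite[Section 12]{JL} has $\lambda(i,j)=i+j+1+\rho$; whenever these weights
are nonnegative, the next result gives \cite[Theorem 12.2]{JL}.

\begin{theorem}\label{Tloop}
Theorems \ref{Tmain} and \ref{Tmom} hold for this model.
\end{theorem}

\begin{proof}
In the situation just described, $[k-1]$ has weight $\theta(k-1)+i-j$, so the
conditional probability of a loop depends only on $k$, $i$ and $j$. We may
therefore decide first which edges are loops. The numbers $L_k$ of loops at
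the vertices $k\ge2$ are independent, and $\IP(L_k>0)=O(1/k)$. The other edges
are placed as in Section~\ref{Surn}, where now $T_k:=\theta k$, and urn $k$
starts with white mass $a+L_k$ and total mass $T_k$. Include
$L_{k+1},\dots,L_n$ in $\cF_k$. The recursion becomes
\[
 Y_{n-1}=m-L_n,\qquad Y_{k-1}=Y_k-Z_k+(m-L_k)J_k .
\]

We claim that \eqref{pi}, Lemma~\ref{Lstep} and hence \eqref{onestep} remain
true. They are trivial if $Y_k=0$, so let $Y_k\ge1$. If we condition also on
$L_k=0$, the proofs of Lemmas \ref{LZ} and~\ref{Lstep} apply unchanged. For any
value of $L_k$, the conditional mean of $Z_k$ is $(a+L_k)x_k=O(x_k)$, and
\eqref{D0} and \eqref{taylor} hold with
$\eta=\theta x+(m-L_k)J-Z=O(V)$. Thus $|\Delta|\le C(1+x)^aV$, which has
conditional mean $O(F_k/k)$, and $|\Delta-1|\le CF_k$. The event $L_k>0$ is
independent of $\cF_k$ and has probability $O(1/k)$. It therefore changes
$\pi_k$ by $O(x_k/k)$, changes $\E_k\Delta$ by $O(F_k/k^2)$, and contributes
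$O(F_k^2/k^2)$ to $\E_k|\Delta(\Delta-1)|$. This proves the claim.

We also still have $\pi_k\le Cx_k$ and $\E\rise{F_{n-1}}r=\rise sr+O(1/n)$.
With these facts, the proof of Lemma~\ref{LW} and Sections
\ref{Sdesc}--\ref{Smom} apply as before.
\end{proof}

\end{document}
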